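\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\ho}{ho}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\ev}{ev}
\newcommand{\op}{\mathrm{op}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\hL}{\widehat{\mathscr{L}}}
\newcommand{\sma}{\wedge}
\newcommand{\arr}{\longrightarrow}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
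\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}

\title[Infinite loop spaces and spectra of units]{A Direct Comparison of Infinite Loop Spaces and Spectra of Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lind's theorem that the infinite loop space functors of symmetric spectra, orthogonal spectra and $S$-modules agree. The required equivalences between $\bbI$-spaces, $\cI$-spaces and $*$-modules are obtained by evaluating diagrams at a single object. We then compare the associated spectra of units by means of one bar construction, using no model structure on commutative monoids in diagram spaces.
\end{abstract}

\maketitle
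\tableofcontents

\section{Introduction}

The categories $\Sigma\sS$ of symmetric spectra, $\sI\sS$ of orthogonal spectra and $\sM_S$ of $S$-modules are Quillen equivalent symmetric monoidal models for stable homotopy theory \cite{EKMM, MMSS, MM}. Each has its own infinite loop space functor, and these three functors take values in three different categories. Lind \cite{Lind} proved that they nevertheless agree, and deduced that the spectrum of units of a commutative ring spectrum is independent of the model. The purpose of this paper is to simplify the proofs of both results.

The standard of comparison is the adjunction
\begin{equation}\tag{0}
\Sigma^\infty_+ \colon \sU \rightleftarrows \sS \colon \Omega^\infty
\end{equation}
between unbased spaces and Lewis--May spectra, where $\Omega^\infty E = E_0$. Write $\bbI$ for the category of finite sets and injections, and $\cI$ for the category of finite dimensional real inner product spaces and linear isometric embeddings. Let $\bbI\sU$ and $\cI\sU$ be the categories of continuous functors from these to $\sU$, and let $\sM_*$ be the category of $*$-modules \cite{BCS}. The three structured versions of (0), recalled in \S\S2--3, are
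\begin{gather}
\Sigma^\bullet_+ \colon \bbI\sU \rightleftarrows \Sigma\sS \colon \Omega^\bullet, \tag{1} \\
\Sigma^\bullet_+ \colon \cI\sU \rightleftarrows \sI\sS \colon \Omega^\bullet, \tag{2} \\
\Sigma^\infty_+ \colon \sM_* \rightleftarrows \sM_S \colon \Omega^\infty_S. \tag{3}
\end{gather}
The next two statements are Theorems 1.1 and 1.2 of \cite{Lind}. The second is the main one.

\begin{theorem}\label{thm:spaces}
Let $\sD$ be $\bbI$ or $\cI$. The maps of $\sD$-spaces that induce weak homotopy equivalences on $\hocolim_{\sD}$ are the weak equivalences of a model structure on $\sD\sU$, and this model category is Quillen equivalent to $\sU$.
\end{theorem}

\begin{theorem}\label{thm:main}
The horizontal functors in the diagram
\begin{equation}\tag{4}\label{eq:main}
\vcenter{\xymatrix@C=3.2pc{
\Sigma\sS \ar[d]_{\Omega^\bullet} & \sI\sS \ar[l]_{\bbU} \ar[d]_{\Omega^\bullet} & \sM_S \ar[l]_{\bbN^\#} \ar[r]^{F_{\sL}(S,-)} \ar[d]^{\Omega^\infty_S} & \sS \ar[d]^{\Omega^\infty} \\
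\bbI\sU & \cI\sU \ar[l]^{\bbU} & \sM_* \ar[l]^{\bbQ^\#} \ar[r]_{F_{\sL}(*,-)} & \sU }}
\end{equation}
are right Quillen equivalences, where diagram spaces and diagram spectra carry their positive model structures. The induced equivalences of homotopy categories identify the total derived adjunction of each of \emph{(1)}, \emph{(2)} and \emph{(3)} with that of \emph{(0)}.
\end{theorem}

These are Lind's equivalences: he denotes our $\bbN^\#$ and $\bbQ^\#$ by $\bbN^\#_S$ and $\bbQ^\#_*$, and factors them through intermediate categories that we omit. Like him, we take the top row and the equivalence between $\sM_*$ and $\sU$ from the earlier literature. The difficulty lies in the two functors at the bottom left.

Lind treats these two functors by computing the derived units of their adjunctions \cite[\S\S9, 16]{Lind}. He compares the left adjoint of $\bbQ^\#$ with a colimit functor, argues by induction over cell complexes, and passes between homotopy colimits over four indexing categories with the help of a cofinality theorem, B\"okstedt's telescope lemma and the connectivity of Stiefel manifolds. Schwede \cite{Schwede}, who also compares with the colimit functor, and B\"ohme \cite{Bohme} have since refined the equivalence between $\cI\sU$ and $\sM_*$ to global equivariant homotopy theory.

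We do not compute these left adjoints. Instead we consider the functor $\Ev X = X(1)$ given by evaluation at the one-element set, or at the line. A classical theorem of Segal on simplicial spaces shows that $\Ev$ is a right Quillen equivalence for both kinds of diagram space. The definitions give
\[
\Ev \circ\, \bbU = \Ev \qquad \text{and} \qquad \Ev \circ\, \bbQ^\# \cong F_{\sL}(*,-),
\]
so $\bbU$ and $\bbQ^\#$ are Quillen equivalences by two out of three.

Our second simplification concerns the application to units \cite[Theorem 1.4]{Lind}. Units were defined for $A_\infty$ and $E_\infty$ ring spectra, and hence for $S$-algebras, by May, Quinn and Ray \cite{MQR}, for symmetric ring spectra by Schlichtkrull \cite{Sch}, and for orthogonal ring spectra by Lind.

\begin{theorem}\label{thm:units}
Identify the homotopy categories of symmetric ring spectra, orthogonal ring spectra, $S$-algebras and $A_\infty$ ring spectra by means of $\bbU$, $\bbN^\#$ and the forgetful functor. Then the four derived constructions of $\GL_1$ give naturally weakly equivalent $A_\infty$ spaces. For commutative rings, the four derived constructions of $gl_1$ give naturally weakly equivalent spectra.
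\end{theorem}

Lind's proof uses a model structure on commutative monoids in diagram spaces, an analysis of their cofibrant objects through filtrations of symmetric powers, and a bispectrum argument. We write down an explicit chain of two maps, valid for every algebra $Y$ over the linear isometries operad (Proposition \ref{prop:chain}). If $K$ is the functor that represents $\bbQ^\#$ and $X = \bbU\bbQ^\# Y$, the chain is
\[
Y \longleftarrow B(K, \bbI, X) \arr \hocolim_{\bbI} X.
\]
Lind's Quillen equivalences between categories of monoids \cite[Theorem 1.3]{Lind} are therefore not needed, and we do not reprove them.

Several ingredients are borrowed. All of the functors being compared come from \cite{Lind} or its sources, although we use none of the results proved in that paper. The construction of the model structure follows the pattern of \cite[\S9]{MMSS}, \cite[\S15]{Lind} and \cite[\S6]{SS}; see also Dugger \cite{Dugger}. For discrete indexing categories such as $\bbI$, Lemma \ref{lem:key} and Theorem \ref{thm:spaces} can be found in the work of Sagave and Schlichtkrull \cite{SS}. The shift argument in that lemma goes back to B\"okstedt. The chain above is in the spirit of May's device of comparing two operads through their product \cite{May}. Our contributions are the reduction to $\Ev$ and the use of this chain.

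\medskip

\emph{Outline.} The adjunctions (1)--(3) are described in \S\S2--3. We treat the bottom row of \eqref{eq:main} in \S4 and prove Theorem \ref{thm:main} in \S5. Units are defined in \S6 and compared in \S7. The model structure is constructed in \S8, which depends only on the part of \S2 ending with Lemma \ref{lem:key}. The appendix reconciles our homotopy colimit over $\cI$ with the one in \cite{Lind}.

\medskip

\emph{Conventions.} Spaces are compactly generated and weak Hausdorff, and an $h$-cofibration is a map with the homotopy extension property. When convenient we replace $\bbI$ and $\cI$ by their skeleta, writing $n$ for $\{1, \dotsc, n\}$ or $\bR^n$. Both skeleta are permutative under $\oplus$, and $\bbU$ denotes restriction along $\{1, \dotsc, n\} \mapsto \bR^n$. We put $U = \bR^\infty$ and write $\cI_c(U', U)$ for the contractible space of linear isometries from an inner product space $U'$ of at most countable dimension into $U$. The linear isometries operad has spaces $\sL(j) = \cI_c(U^j, U)$.

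\section{Infinite loop space theory of diagram spectra}

Let $\sD$ be $\bbI$ or $\cI$. For a $\sD$-space $X$ and a $\sD^{\op}$-space $W$, the bar construction $B(W, \sD, X)$ is the realization of the simplicial space
\[
B_q(W, \sD, X) = \coprod_{n_0, \dotsc, n_q} W(n_q) \times \sD(n_{q-1}, n_q) \times \dotsm \times \sD(n_0, n_1) \times X(n_0).
\]
We abbreviate $\hocolim_{\sD} X = B(*, \sD, X)$ to $hX$. It is the classifying space of the topological category $\sD[X]$ whose objects are the pairs $(n, x)$ with $x \in X(n)$, with a morphism $(m, x) \to (n, \varphi_* x)$ for each $\varphi \colon m \to n$. The functor $h$ commutes with colimits and with products with a fixed space. It takes $F_n = \sD(n, -)$ to a contractible space, since $(n, \id)$ is initial in $\sD[F_n]$. In particular $h(*) = hF_0$ is contractible.

The degeneracies of $B_\bullet(W, \sD, X)$ are $h$-cofibrations because the morphism spaces of $\sD$ are manifolds, so the following theorem applies to it.

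\begin{theorem}[Segal]\label{thm:segal}
Let $f \colon X_\bullet \to Y_\bullet$ be a map between simplicial spaces whose degeneracies are $h$-cofibrations.
\begin{itemize}
\item[(a)] If every $f_q$ is a weak equivalence, then so is $|f|$.
\item[(b)] If the left square below is homotopy cartesian for every face map $d_i$, then the right square is homotopy cartesian.
\[
\xymatrix@R=1.3pc{ X_q \ar[r]^{d_i} \ar[d] & X_{q-1} \ar[d] & & X_0 \ar[r] \ar[d] & |X_\bullet| \ar[d] \\
Y_q \ar[r]^{d_i} & Y_{q-1} & & Y_0 \ar[r] & |Y_\bullet| }
\]
\end{itemize}
\end{theorem}

\noindent See \cite[1.6, A.1]{Segal}. The form stated here is proved for the fat realization in \cite[2.2, 2.12]{ERW}, and the two realizations are equivalent by \cite[A.1]{Segal}.

\begin{definition}
A map $f \colon X \to Y$ of $\sD$-spaces is a \emph{weak equivalence} if $hf$ is one. For $e \in \{0, 1\}$, we call $f$ \emph{$e$-cartesian} if its naturality square at each morphism $m \to n$ with $m \geq e$ is homotopy cartesian.
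\end{definition}

\begin{lemma}\label{lem:key}
Let $f \colon X \to Y$ be $e$-cartesian.
\begin{itemize}
\item[(i)] The map $f$ is a weak equivalence if and only if $f(n)$ is one for all $n \geq e$.
\item[(ii)] If $Y = *$, then $X(n) \to hX$ is a weak equivalence for all $n \geq e$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sD_e \subset \sD$ be the full subcategory of objects $n \geq e$. The standard inclusions $\iota \colon n \to n \oplus 1$ give a natural transformation from the identity of $\sD[X]$ to the functor $(n, x) \mapsto (n \oplus 1, \iota_* x)$, which lands in the full subcategory $\sD_e[X]$. On classifying spaces, this functor is thus homotopy inverse to the inclusion. We may therefore compute $h$ over $\sD_e$, and the ``if'' part of (i) follows from Theorem \ref{thm:segal}(a).

The homotopy fiber of $B_q(*, \sD_e, f)$ over $(\varphi_q, \dotsc, \varphi_1, y)$ is canonically equivalent to that of $f(n_0)$ over $y$. The face map that applies $\varphi_1$ sends it to the homotopy fiber of $f(n_1)$ over $\varphi_{1*} y$, and does so by a weak equivalence since $f$ is $e$-cartesian. The other face maps induce the identity. By Theorem \ref{thm:segal}(b), the square
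\[
\xymatrix@R=1.3pc{ X(n) \ar[r] \ar[d] & hX \ar[d] \\ Y(n) \ar[r] & hY }
\]
is homotopy cartesian for $n \geq e$. This gives the rest of (i), and it gives (ii) because $h(*)$ is contractible.
\end{proof}

\begin{theorem}\label{thm:model}
For $e \in \{0, 1\}$, the weak equivalences belong to a model structure on $\sD\sU$ whose fibrations are the $e$-cartesian maps that are Serre fibrations at all levels $n \geq e$. Its acyclic fibrations are the maps that are acyclic Serre fibrations at all levels $n \geq e$.
\end{theorem}

\noindent The proof is given in \S\ref{sec:model}. We call the structure \emph{absolute} if $e = 0$ and \emph{positive} if $e = 1$. Thus $X$ is positive fibrant when it takes all morphisms between nonzero objects to weak equivalences.

For a symmetric or orthogonal spectrum $E$, the $\sD$-space $\Omega^\bullet E$ has values $\Omega^n E_n$. Automorphisms of $n$ act by conjugation, and $\iota \colon n \to n \oplus 1$ acts by $\Omega^n$ of the structure map $E_n \to \Omega E_{n+1}$. The left adjoint is given by $(\Sigma^\bullet_+ X)_n = X(n)_+ \sma S^n$.

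\begin{proposition}\label{prop:loops}
The adjunctions \emph{(1)} and \emph{(2)} are Quillen adjunctions, both for the absolute and for the positive model structures.
\end{proposition}

\begin{proof}
Let $p \colon E \to B$ be a fibration in the stable ($e = 0$) or positive stable ($e = 1$) model structure. By \cite[\S\S9, 14]{MMSS}, for $n \geq e$ the map $p_n$ is a Serre fibration, acyclic if $p$ is, and $E_n \to B_n \times_{\Omega B_{n+1}} \Omega E_{n+1}$ is a weak equivalence. These properties survive the application of $\Omega^n$. Since every morphism of $\sD$ is a composite of standard inclusions and an automorphism, $\Omega^\bullet p$ is a fibration, acyclic if $p$ is.
\end{proof}

\section{Infinite loop space theory of $S$-modules}

An $\bbL$-space or $\bbL$-spectrum is a space or spectrum with an action of the monoid $\sL(1)$. We write $\sU[\bbL]$ and $\sS[\bbL]$ for the two categories. We need the following foundations from \cite[I, II, VII.4 and Appendix]{EKMM}, \cite[\S4]{BCS} and \cite[\S3]{ABGHR}; see also \cite[\S\S2--3]{Bohme}.

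\begin{itemize}
\item[(S1)] The category $\sU[\bbL]$ has an associative and commutative product $\boxtimes$ with
\[
Y_1 \boxtimes \dotsm \boxtimes Y_j = \sL(j) \times_{\sL(1)^j} (Y_1 \times \dotsm \times Y_j)
\]
and with internal hom $F_{\sL}$. Its monoids are the non-$\Sigma$ $\sL$-spaces and its commutative monoids are the $\sL$-spaces. The unit map $\lambda \colon * \boxtimes Y \to Y$ and its adjoint $Y \to F_{\sL}(*, Y)$ are weak equivalences. The $\bbL$-spaces for which $\lambda$ is an isomorphism form the symmetric monoidal category $\sM_*$, with unit $*$, and $* \boxtimes -$ is right adjoint to its inclusion. The category $\sM_S \subset \sS[\bbL]$ is obtained in the same way from $\sma_{\sL}$ and $S$.

\item[(S2)] The model categories $\sM_*$ and $\sM_S$ have the underlying weak equivalences. The functors $F_{\sL}(*, -) \colon \sM_* \to \sU$ and $F_{\sL}(S, -) \colon \sM_S \to \sS$ create fibrations and weak equivalences, and are right Quillen equivalences. All objects are fibrant.

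\item[(S3)] For a space $P$ over $\cI_c(U', U)$ and a based space $T$, there is an untwisting isomorphism $P \ltimes \Sigma^\infty T \cong \Sigma^\infty(P_+ \sma T)$. It is natural, and is compatible with composition of isometries and with external smash products. Hence (0) lifts to an adjunction $\sU[\bbL] \rightleftarrows \sS[\bbL]$ in which $\Sigma^\infty_+$ is strong symmetric monoidal. For an $A_\infty$ or $E_\infty$ ring spectrum $A$, the resulting monoid structure on $A_0$ is the usual multiplicative action of $\sL$.
\end{itemize}

By (S3), $\Sigma^\infty_+$ takes $*$-modules to $S$-modules. Following Lind, put
\[
\Omega^\infty_S M = * \boxtimes \Omega^\infty F_{\sL}(S, M).
\]
For a $*$-module $Y$ we have $\Sigma^\infty_+ Y \cong S \sma_{\sL} \Sigma^\infty_+ Y$, which gives the adjunction (3):
\[
\sM_S(\Sigma^\infty_+ Y, M) \cong \sU[\bbL](Y, \Omega^\infty F_{\sL}(S, M)) \cong \sM_*(Y, \Omega^\infty_S M).
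\]

\begin{proposition}\label{prop:right}
The right square of \eqref{eq:main} commutes up to natural isomorphism, and \emph{(3)} is a Quillen adjunction.
\end{proposition}

\begin{proof}
The left adjoints of the two composites take a space $T$ to $S \sma_{\sL} (\sL(1) \ltimes \Sigma^\infty_+ T)$ and to $\Sigma^\infty_+(* \boxtimes (\sL(1) \times T))$. These are naturally isomorphic by (S3), so the square commutes. Since $\Omega^\infty$ preserves fibrations and weak equivalences, so does $\Omega^\infty_S$ by (S2).
\end{proof}

\section{The equivalence of diagram spaces and $*$-modules}

Together with Theorem \ref{thm:model}, the next result proves Theorem \ref{thm:spaces}.

\begin{proposition}\label{prop:ev}
For either model structure on $\sD\sU$, the functor $\Ev \colon \sD\sU \to \sU$ given by $\Ev X = X(1)$ is a right Quillen equivalence. Its derived functor is $\hocolim_{\sD}$.
\end{proposition}

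\begin{proof}
The functor $\Ev$ preserves fibrations and acyclic fibrations, and its left adjoint is $T \mapsto F_1 \times T$. Let $X$ be fibrant, and let $g \colon T \to X(1)$ have adjoint $\tilde g \colon F_1 \times T \to X$. In the commutative square
\[
\xymatrix@R=1.3pc{ T \ar[r]^-{g} \ar[d] & X(1) \ar[d] \\ hF_1 \times T \ar[r]^-{h \tilde g} & hX, }
\]
the left map is a weak equivalence because $hF_1$ is contractible, and the right map is one by Lemma \ref{lem:key}(ii). So $g$ is a weak equivalence exactly when $\tilde g$ is. The right map also identifies the derived functor.
\end{proof}

\begin{definition}[{\cite[\S8]{Lind}}]
Define $K \colon \cI^{\op} \to \sM_*$, and an $\cI$-space $\bbQ^\# Y$ for each $\bbL$-space $Y$, by
\[
K(V) = * \boxtimes \cI_c(V \otimes U, U), \qquad (\bbQ^\# Y)(V) = \sU[\bbL](K(V), Y).
\]
\end{definition}

The restriction of $\bbQ^\#$ to $\sM_*$ has a left adjoint, the coend $X \mapsto K \otimes_{\cI} X$. Each $K(V)$ is weakly contractible by (S1). The maps $(c, f, g) \mapsto c \circ (f \oplus g)$, for $c \in \sL(2)$, make $K$ strong symmetric monoidal. For nonzero arguments this is the isomorphism $\sL(i) \boxtimes \sL(j) \cong \sL(i+j)$ of \cite[I.5.4]{EKMM}, and $K(0) = *$ is the unit of $\sM_*$.

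\begin{lemma}\label{lem:Q}
Let $Y$ be an $\bbL$-space and let $V \neq 0$.
\begin{itemize}
\item[(i)] There is a homeomorphism $(\bbQ^\# Y)(V) \cong F_{\sL}(*, Y)$, natural in $Y$.
\item[(ii)] Evaluation $\ev_k \colon (\bbQ^\# Y)(V) \to Y$ at any $k \in K(V)$ is a weak equivalence.
\item[(iii)] The $\cI$-space $\bbQ^\# Y$ is positive fibrant.
\end{itemize}
\end{lemma}

\begin{proof}
An isomorphism $V \otimes U \cong U$ identifies $K(V)$ with $* \boxtimes \sL(1)$, and (i) follows by adjunction. The composite of the weak equivalence $Y \to F_{\sL}(*, Y)$ with $\ev_k$ is multiplication by $\lambda(k) \in \sL(1)$. This is homotopic to the identity since $\sL(1)$ is path connected, proving (ii). For $\varphi \colon V \to W$ and $k \in K(W)$ we have $\ev_k \circ\, \varphi_* = \ev_{\varphi^* k}$, so (ii) implies (iii).
\end{proof}

\begin{theorem}\label{thm:bottom}
The functors $\bbU \colon \cI\sU \to \bbI\sU$ and $\bbQ^\# \colon \sM_* \to \cI\sU$ are right Quillen equivalences for the positive model structures.
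\end{theorem}

\begin{proof}
The functor $\bbU$ is right adjoint to left Kan extension, and it preserves fibrations and acyclic fibrations by their description in Theorem \ref{thm:model}. If $p$ is an (acyclic) fibration of $*$-modules, then $\bbQ^\# p$ is an (acyclic) Serre fibration at positive levels by (S2) and Lemma \ref{lem:Q}(i). It is $1$-cartesian because its source and target are positive fibrant. Thus both functors are right Quillen.

Now $\Ev \circ\, \bbU = \Ev$ and $\Ev \circ\, \bbQ^\# \cong F_{\sL}(*, -)$. If two of the right Quillen functors $G$, $G'$ and $G'G$ are Quillen equivalences, then so is the third \cite[1.3.15]{Hovey}. The theorem therefore follows from Proposition \ref{prop:ev} and (S2).
\end{proof}

\begin{remark}
The argument for $\bbU$ also applies to the absolute structures. For $\bbQ^\#$ the positive structure is necessary, as observed in \cite[\S3]{Bohme}. Indeed, $K(\bR) \to *$ is an acyclic fibration, while $(\bbQ^\# K(\bR))(0)$ is empty: it is the space of $\sL(1)$-fixed points of $K(\bR)$, which maps equivariantly to $\sL(1)$.
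\end{remark}

\section{Comparison of infinite loop spaces}

We begin with the known comparison of the categories of spectra.

\begin{theorem}[\cite{MMSS, MM}]\label{thm:top}
For the positive stable model structures, $\bbU \colon \sI\sS \to \Sigma\sS$ and $\bbN^\# \colon \sM_S \to \sI\sS$ are lax symmetric monoidal right Quillen equivalences. Applied to fibrant objects, they also induce equivalences between the homotopy categories of rings, and between those of commutative rings.
\end{theorem}

We recall the definition of $\bbN^\#$ from \cite[I.5]{MM}. A fixed unit vector of $U$ embeds $V$ in $V \otimes U$. Let $S^{-V}$ be the spectrum indexed on $V \otimes U$ that represents evaluation at $V$. Then
\[
\bbN^*(V) = S \sma_{\sL} \bigl( \cI_c(V \otimes U, U) \ltimes S^{-V} \bigr), \qquad (\bbN^\# M)(V) = \sM_S(\bbN^*(V), M),
\]
with $\bbN^*(0) = S$. The structure map of $\bbN^\# M$ along $\varphi \colon V \to W$ and the monoidal structure of $\bbN^\#$ are induced by the canonical isomorphisms
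\begin{equation}\label{eq:shift}
S^{-W} \sma S^{W - \varphi V} \cong (\varphi \otimes U)_* S^{-V}, \qquad S^{-V} \sma S^{-W} \cong S^{-(V \oplus W)},
\end{equation}
together with the maps $f \mapsto f \circ (\varphi \otimes U)$ and $(c, f, g) \mapsto c \circ (f \oplus g)$ on spaces of isometries. The following calculation is essentially the one in \cite[\S10]{Lind}.

\begin{lemma}\label{lem:middle}
For $S$-modules $M$ there are natural isomorphisms of $\cI$-spaces
\[
\Omega^\bullet \bbN^\# M \cong \bbQ^\# (M_0) \cong \bbQ^\# \Omega^\infty_S M.
\]
The first is an isomorphism of lax symmetric monoidal functors of $M$.
\end{lemma}

\begin{proof}
Identify $S^{-V} \sma S^V$ with the sphere spectrum indexed on $V \otimes U$, using the isomorphism adjoint to the inclusion of $S^V$ in the $V$-th space of the latter. Untwisting then gives
\[
\bbN^*(V) \sma S^V \cong S \sma_{\sL} \Sigma^\infty_+ \cI_c(V \otimes U, U) \cong \Sigma^\infty_+ K(V).
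\]
After smashing with $S^V$ and with $S^{V \oplus W}$ respectively, the isomorphisms \eqref{eq:shift} become the canonical identifications of sphere spectra, as one sees by taking adjoints at $W$ and at $V \oplus W$. The accompanying maps on spaces of isometries are those that define the functoriality and the product of $K$. By the compatibilities in (S3), the displayed isomorphism is therefore natural and monoidal in $V \in \cI^{\op}$. Mapping into $M$ yields
\[
(\Omega^\bullet \bbN^\# M)(V) \cong \sM_S(\Sigma^\infty_+ K(V), M).
\]
The right side is $\sU[\bbL](K(V), M_0)$ by the monoidal adjunction of (S3), and it is $\sM_*(K(V), \Omega^\infty_S M)$ by the adjunction (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The horizontal functors in \eqref{eq:main} are right Quillen equivalences by (S2) and Theorems \ref{thm:bottom} and \ref{thm:top}. The vertical functors are right Quillen by Propositions \ref{prop:loops} and \ref{prop:right}. Up to natural isomorphism, the left square commutes by definition, the middle square by Lemma \ref{lem:middle}, and the right square by Proposition \ref{prop:right}. Right derived functors of right Quillen functors compose, so the derived diagram commutes as well. An isomorphism between right adjoints determines an isomorphism between their left adjoints that respects units and counits, so the four derived adjunctions are isomorphic. Finally, total derived functors depend only on the weak equivalences. It is thus immaterial whether (1) and (2) are derived in the positive or the absolute structures.
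\end{proof}

\section{The units of a ring spectrum}

For a monoid $Y$ in $\bbL$-spaces, let $Y^\times$ be the union of the path components that are invertible in $\pi_0 Y$. If $A$ is an $A_\infty$ ring spectrum, for example an $S$-algebra, then $\GL_1 A = (A_0)^\times$. If $A$ is $E_\infty$, then $gl_1 A$ is the spectrum that May's machine assigns to the $\sL$-space $\GL_1 A$.

A \emph{$\sD$-FCP} is a $\sD$-space $X$ with a natural, associative and unital product $X(m) \times X(n) \to X(m \oplus n)$. It is commutative if the product respects the symmetry of $\oplus$. The product makes $hX$ a topological monoid, and the points whose classes in $\pi_0 hX = \colim_{\sD} \pi_0 X$ are invertible form a sub-FCP $X^\times$.

When $X$ is positive fibrant, $\pi_0 X(n) \cong \pi_0 hX$ for $n \geq 1$ by Lemma \ref{lem:key}(ii). Hence $X^\times$ is positive fibrant, and by Lemma \ref{lem:key}(i) the functor $(-)^\times$ preserves weak equivalences between positive fibrant FCPs. For a positive fibrant diagram ring spectrum $R$, set
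\[
\GL_1^\bullet R = (\Omega^\bullet R)^\times, \qquad \GL_1 R = \hocolim \GL_1^\bullet R.
\]
To match the definitions in \cite{Lind}, in this section and the next we take homotopy colimits of $\cI$-spaces over the permutative topological category $\cI^\dagger$ described in the appendix. This does not affect their weak homotopy types (Lemma \ref{lem:dagger}).

\begin{construction}[\cite{Sch, Lind}]\label{con:gamma}
Let $\sD$ be $\bbI$ or $\cI^\dagger$, and let $\Gamma^{\op}$ be the category of finite based sets $n^+ = \{0, \dotsc, n\}$. Let $\sD(n^+)$ be the category of functors $\theta$ from the poset of subsets of $\{1, \dotsc, n\}$ to $\sD$ for which the maps from the objects $\theta_i = \theta(\{i\})$ assemble to isomorphisms $\bigoplus_{i \in P} \theta_i \cong \theta(P)$ in $\sD$. It is topologized as a functor category. For a commutative FCP $X$, put
\[
X^{(n)}(\theta) = \prod_{i=1}^n X(\theta_i), \qquad H_{\sD} X(n^+) = \hocolim_{\sD(n^+)} X^{(n)}.
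\]
A based map $\alpha \colon m^+ \to n^+$ acts through the functor $(\alpha_* \theta)(P) = \theta(\alpha^{-1} P)$ and the map $X^{(m)} \to X^{(n)} \circ \alpha_*$ whose $j$-th coordinate multiplies the coordinates indexed by $\alpha^{-1}(j)$.
\end{construction}

The forgetful functor $u \colon \sD(n^+) \to \sD^n$ has a continuous section $\sigma$ given by forming sums, and the canonical isomorphism $\sigma u \cong \id$ is the identity on each $\theta_i$. Hence $u$ induces a homotopy equivalence $H_{\sD} X(n^+) \to (\hocolim_{\sD} X)^n$. This says that $H_{\sD} X$ satisfies Segal's condition, which we include in the term $\Gamma$-space. For a positive fibrant commutative diagram ring spectrum $R$, one defines $gl_1 R$ by applying an infinite loop space machine to $H_{\sD} \GL_1^\bullet R$.

We recall the language of May and Thomason \cite{MT}. The category $\hL$ has objects $n^+$, and its morphisms $m^+ \to n^+$ are the tuples $(\alpha; c_1, \dotsc, c_n)$ with $\alpha$ a based map and $c_j \in \sL(|\alpha^{-1}(j)|)$. Composition comes from the operad, and there is a projection $\epsilon \colon \hL \to \Gamma^{\op}$. By an $\hL$-space we mean a continuous functor $Z \colon \hL \to \sU$ with $Z(0^+) = *$ whose Segal maps $Z(n^+) \to Z(1^+)^n$ are weak equivalences. An $\sL$-space $Y$ gives the $\hL$-space $Y^\bullet \colon n^+ \mapsto Y^n$, and a $\Gamma$-space $H$ gives the $\hL$-space $\epsilon^* H$. A \emph{machine}, on $\Gamma$-spaces or on $\hL$-spaces, is a functor $E$ to connective $\Omega$-spectra together with a natural group completion $Z(1^+) \to (EZ)_0$.

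\begin{theorem}[{\cite[2.3, 2.5, \S\S5--6]{MT}}]\label{thm:MT}
Machines take maps that are weak equivalences at $1^+$ to weak equivalences of spectra. Any two machines on $\Gamma$-spaces are naturally weakly equivalent. There is a machine $E$ on $\hL$-spaces such that $Y \mapsto E(Y^\bullet)$ is naturally weakly equivalent to May's machine on $\sL$-spaces.
\end{theorem}

\noindent The cofibration condition imposed in \cite{MT} is arranged by the natural whiskering construction of its Appendix B, which we regard as part of each machine.

\section{Comparison of units}

\begin{proposition}\label{prop:diagram}
Let $X$ be a positive fibrant $\cI$-FCP. The functor $\bbI \to \cI^\dagger$ induces a weak equivalence of monoids $\hocolim_{\bbI} \bbU X \to \hocolim_{\cI^\dagger} X$, and $(\bbU X)^\times = \bbU(X^\times)$. If $X$ is commutative, the map $H_{\bbI} \bbU X \to H_{\cI^\dagger} X$ induces a weak equivalence of spectra.
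\end{proposition}

\begin{proof}
Both homotopy colimits receive compatible weak equivalences from $X(1)$, by Lemmas \ref{lem:key}(ii) and \ref{lem:dagger}. The second claim follows on passing to $\pi_0$, and the third follows from Theorem \ref{thm:MT}.
\end{proof}

We turn to $\sL$-spaces. For $c \in \sL(j)$ and $k_i \in K(V_i)$, let $c[k_1, \dotsc, k_j]$ denote the image of $(c, k_1, \dotsc, k_j)$ under
\[
\sL(j) \times \prod_i K(V_i) \arr K(V_1) \boxtimes \dotsm \boxtimes K(V_j) \cong K(V_1 \oplus \dotsm \oplus V_j).
\]
For $j = 0$ it is the point of $K(0)$. Because $K$ is symmetric monoidal, these operations are natural in the $V_i$, unital, associative with respect to composition in $\sL$, and equivariant with respect to permutations of the summands. If $Y$ is a monoid in $\bbL$-spaces, then $\bbQ^\# Y$ is an FCP, commutative if $Y$ is. Its product is defined by the formula
\begin{equation}\label{eq:product}
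(x_1 \dotsm x_j)\bigl( c[k_1, \dotsc, k_j] \bigr) = c\bigl( x_1(k_1), \dotsc, x_j(k_j) \bigr).
\end{equation}

\begin{lemma}\label{lem:GL}
For $S$-algebras $A$ there is a natural isomorphism of FCPs $\GL_1^\bullet \bbN^\# A \cong \bbQ^\# \GL_1 A$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:middle}, it is enough to show that $(\bbQ^\# Y)^\times = \bbQ^\#(Y^\times)$ for $Y = A_0$. A map $x \colon K(V) \to Y$ lands in a single path component, and this defines a function $\pi_0 h\bbQ^\# Y \to \pi_0 Y$. It is a homomorphism by \eqref{eq:product} and a bijection by Lemmas \ref{lem:key}(ii) and \ref{lem:Q}. So the class of $x$ is invertible exactly when $x$ lands in $Y^\times$.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $Y$ be a non-$\Sigma$ $\sL$-space and let $X = \bbU\bbQ^\# Y$. There are natural weak equivalences of non-$\Sigma$ $\sL$-spaces
\[
Y \overset{\ev}{\longleftarrow} B(K, \bbI, X) \overset{\pi}{\arr} \hocolim_{\bbI} X,
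\]
where $\sL$ acts on the right through the monoid structure. If $Y$ is an $\sL$-space, these are the values at $1^+$ of natural maps of $\hL$-spaces
\[
Y^\bullet \overset{\ev}{\longleftarrow} Z \overset{\pi}{\arr} \epsilon^* H_{\bbI} X.
\]
\end{proposition}

\begin{proof}
Here $K$ is restricted to $\bbI$. The map $\pi$ is induced by $K \to *$. It is a weak equivalence by Theorem \ref{thm:segal}(a), since the values of $K$ are weakly contractible. The map $\ev$ is induced by the evaluation maps $K(n) \times X(n) \to Y$: it sends the simplex $(k, \varphi_q, \dotsc, \varphi_1, x)$ to the point $x(\varphi_1^* \dotsm \varphi_q^* k)$. Choose $k \in K(1)$, and let $s \colon X(1) \to B(K, \bbI, X)$ send $x$ to the vertex $(k, x)$. Then $\pi s$ is a weak equivalence by Lemmas \ref{lem:Q}(iii) and \ref{lem:key}(ii), so $s$ is one. Since $\ev \circ\, s = \ev_k$ is a weak equivalence by Lemma \ref{lem:Q}(ii), so is $\ev$.

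Let $c \in \sL(j)$ act by the map
\[
B(K, \bbI, X)^j = B(K^j, \bbI^j, X^j) \arr B(K, \bbI, X)
\]
induced by $c[-]$, by $\oplus \colon \bbI^j \to \bbI$, and by the product of $X$. All three are associative and unital, so this is an action of the non-$\Sigma$ operad. The map $\pi$ respects it by construction, and $\ev$ respects it by \eqref{eq:product}.

Now let $Y$ be an $\sL$-space. With $K^{(n)}(\theta) = \prod_i K(\theta_i)$, define
\[
Z(n^+) = B\bigl( K^{(n)}, \bbI(n^+), X^{(n)} \bigr).
\]
A morphism $(\alpha; c_1, \dotsc, c_n) \colon m^+ \to n^+$ of $\hL$ acts on the second and third variables as $\alpha$ does in Construction \ref{con:gamma}. On the first variable it acts by the natural map $K^{(m)} \to K^{(n)} \circ \alpha_*$ whose $j$-th coordinate is
\[
c_j[k_{i_1}, \dotsc, k_{i_r}] \in K(\theta_{i_1} \oplus \dotsm \oplus \theta_{i_r}) \cong K(\theta(\alpha^{-1}(j))),
\]
where $\alpha^{-1}(j) = \{i_1 < \dotsb < i_r\}$. The unitality, associativity and equivariance of the operations $c[-]$ say that this respects identities and composition in $\hL$. Thus $Z$ is a continuous functor on $\hL$, and $Z(0^+) = *$.

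Collapsing $K^{(n)}$ to a point gives a natural transformation $\pi \colon Z \to \epsilon^* H_{\bbI} X$. As before, it is a weak equivalence at each $n^+$, so $Z$ satisfies Segal's condition. Coordinatewise evaluation gives maps $\ev \colon Z(n^+) \to Y^n$, and these commute with the morphisms of $\hL$ by \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:units}]
Let $R$ be a positive fibrant orthogonal ring spectrum. Proposition \ref{prop:diagram} for $\Omega^\bullet R$ shows that $\GL_1^\bullet \bbU R = \bbU \GL_1^\bullet R$. The same proposition for $\GL_1^\bullet R$ then gives natural weak equivalences $\GL_1 \bbU R \to \GL_1 R$ and, in the commutative case, $gl_1 \bbU R \to gl_1 R$.

Next let $A$ be an $S$-algebra and put $Y = \GL_1 A$. Since $A$ is fibrant, $\bbN^\# A$ is positive fibrant. The previous paragraph and Lemma \ref{lem:GL} identify $\GL_1^\bullet \bbU \bbN^\# A$ with $X = \bbU \bbQ^\# Y$. Proposition \ref{prop:chain} now gives a natural chain of weak equivalences of $A_\infty$ spaces between $\GL_1 A$ and $\GL_1 \bbU \bbN^\# A$. If $A$ is commutative, we apply the machine $E$ of Theorem \ref{thm:MT} to obtain
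\[
gl_1 A \simeq E(Y^\bullet) \overset{\simeq}{\longleftarrow} EZ \overset{\simeq}{\arr} E \epsilon^* H_{\bbI} X \simeq gl_1 \bbU \bbN^\# A.
\]
The last equivalence holds because $E\epsilon^*$ is a machine on $\Gamma$-spaces. All of these functors have been applied to fibrant rings, so they compute the derived functors. Since the derived functors of $\bbU$ and $\bbN^\#$ are equivalences (Theorem \ref{thm:top}), the comparison holds equally along their inverses.

Finally, for an $A_\infty$ or $E_\infty$ ring spectrum $A$, the map $S \sma_{\sL} A \to A$ is a natural weak equivalence of such rings, and its source is an $S$-algebra \cite[II.3--4]{EKMM}. It induces weak equivalences on $\GL_1$ and, in the $E_\infty$ case, on $gl_1$. This accounts for the fourth construction.
\end{proof}

\section{Construction of the model structure on diagram spaces}\label{sec:model}

We use the recognition theorem \cite[2.1.19]{Hovey}. Suppose that a bicomplete category has a class of weak equivalences that is closed under retracts and satisfies two out of three. Then sets of maps $I$ and $J$ generate a model structure provided that:
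\begin{itemize}
\item[(a)] the domains of $I$ and of $J$ are small with respect to relative $I$-cell and $J$-cell complexes, respectively;
\item[(b)] a map has the right lifting property (RLP) for $I$ if and only if it is a weak equivalence and has the RLP for $J$;
\item[(c)] relative $J$-cell complexes are weak equivalences.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Write $i_k \colon S^{k-1} \to D^k$ for the inclusion, $k \geq 0$, and let $I$ consist of the maps $F_n \times i_k$ with $n \geq e$. For $\varphi \colon m \to n$ with $m \geq e$, let $j_\varphi \colon F_n \to M_\varphi$ be the inclusion into the mapping cylinder of $\varphi^* \colon F_n \to F_m$. Let $J$ consist of the maps $F_n \times D^k \to F_n \times D^k \times [0,1]$ with $n \geq e$ and the pushout products $j_\varphi \mathbin{\square} i_k$. The domains are finite colimits of objects $F_n \times C$ with $C$ compact, and the relative cell complexes are levelwise closed inclusions, so (a) holds.

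A map $p \colon X \to Y$ has the RLP for the first family in $J$ exactly when it is a Serre fibration at levels $n \geq e$. Assume this. The space of maps $M_\varphi \to X$ is the mapping path space $N_\varphi X$ of $X(m) \to X(n)$. By adjunction, $p$ has the RLP for all $j_\varphi \mathbin{\square} i_k$ exactly when each map
\[
N_\varphi X \arr X(n) \times_{Y(n)} N_\varphi Y
\]
is an acyclic Serre fibration. This map is always a Serre fibration, because $j_\varphi$ is obtained by attaching the two cells $F_m \times i_0$ and $F_n \times i_1$. Its source is equivalent to $X(m)$, and its target is the homotopy pullback of $X(n) \to Y(n) \leftarrow Y(m)$. So the maps with the RLP for $J$ are the fibrations described in the theorem. The maps with the RLP for $I$ are the acyclic Serre fibrations at levels $n \geq e$, and these are automatically $e$-cartesian. Condition (b) is now Lemma \ref{lem:key}(i).

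The map $hj_\varphi$ is the inclusion into the mapping cylinder of a map between contractible spaces, so it is an $h$-cofibration and a homotopy equivalence. Such maps of spaces are closed under pushout product with $i_k$, coproducts, cobase change and transfinite composition. They include the images under $h$ of the first family in $J$. Since $h$ commutes with colimits and with products with spaces, (c) follows.
\end{proof}

\appendix

\section{Homotopy colimits over a topological category of isometries}

Lind forms homotopy colimits of $\cI$-spaces over a category $\cI^\dagger$ with a space of objects. The objects are $0$ and the nonzero finite dimensional subspaces of $U^a$ for $a \geq 1$, topologized as a disjoint union of Grassmannians, and the morphisms are the linear isometries. Direct sum makes $\cI^\dagger$ permutative, and the subspaces $\bR^n \subset U^n$ give a permutative embedding of our skeleton of $\cI$. His homotopy colimit $h^\dagger X = \hocolim_{\cI^\dagger} X$ is the classifying space of the topological category $\cI^\dagger[X]$, whose space of $q$-simplices is
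\[
\coprod_{n \geq 0} P_{q,n} \times_{O(n)} X(n).
\]
Here $P_{q,n}$ is the space of strings $V_0 \to \dotsb \to V_q$ in $\cI^\dagger$ equipped with an isometric isomorphism $\bR^n \cong V_0$.

\begin{lemma}\label{lem:dagger}
The natural map $hX \to h^\dagger X$ is a weak equivalence for every $\cI$-space $X$. In particular, our weak equivalences of $\cI$-spaces are those of \cite{Lind}.
\end{lemma}

\begin{proof}
The degeneracies of this simplicial space are $h$-cofibrations. To see this, consider the strings in which $\varphi \colon V_i \to V_{i+1}$ is an isomorphism between subspaces of the same $U^a$, at operator distance less than $1$ from the inclusion of $V_i$. The distance vanishes exactly on the image of the $i$-th degeneracy. Linear interpolation followed by polar decomposition deforms $\varphi$ to the inclusion through isometries $\varphi_t$. Replacing $V_{i+1}$ by $\varphi_t(V_i)$, and the next map $\psi$ by $\psi \varphi \varphi_t^{-1}$, gives a deformation retraction of this neighborhood onto that image.

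The $q$-simplices form a bundle with fibers $X(n)$ over the space of strings, so $h^\dagger$ preserves level equivalences by Theorem \ref{thm:segal}(a), as does $h$. We may therefore replace $X$ by the level equivalent $\cI$-space $n \mapsto B(\cI(-, n), \cI, X)$. Both $h$ and $h^\dagger$ commute with colimits and with products with spaces, so the map in question becomes
\[
B(W, \cI, X) \arr B(W^\dagger, \cI, X), \qquad W(n) = hF_n, \quad W^\dagger(n) = h^\dagger F_n.
\]
The spaces $W(n)$ and $W^\dagger(n)$ are contractible, since both $\cI[F_n]$ and $\cI^\dagger[F_n]$ admit a continuous natural transformation from the constant functor at $(\bR^n, \id)$ to the identity. Theorem \ref{thm:segal}(a) completes the proof.
\end{proof}

\end{document}
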